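\documentclass[11pt,a4paper]{amsart}
\usepackage{tikz}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{xstep}[2]{\smallskip\par\noindent\emph{Step #1:} \emph{#2}.}{\par\smallskip}

\newcommand{\colourclass}[2]{%
  \begin{tikzpicture}
    \draw[gray] (0,0) circle (1);
    \foreach \lab/\dir in {1/90,a/30,c/-30,x/-90,d/-150,b/150}{
      \coordinate (v\lab) at (\dir:1);
      \fill (v\lab) circle (1.8pt);
      \node at (\dir:1.28) {$\lab$};}
    \foreach \ea/\eb in {#1}{\draw[thick] (v\ea) -- (v\eb);}
    \node at (0,-1.85) {colour $#2$};
  \end{tikzpicture}}

\begin{document}\suppressfloats
\title[A short proof of a theorem of Kaiser and Stehl\'ik]
{A short proof of the Kaiser--Stehl\'ik theorem on
  edge-critical subgraphs of $SG(n,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Schrijver graph $SG(n,2)$ has the chords of an $n$-cycle as its
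  vertices, two chords being adjacent when they have no common
  end. Kaiser and Stehl\'ik described a spanning subgraph of $SG(n,2)$
  that is $(n-2)$-chromatic and edge-critical for all $n\geq 4$. We
  give a short, self-contained proof of their theorem. The lower bound
  comes from counting the colours in the neighbourhood of a single
  chord, with no induction and no use of the Mycielski
  construction. Criticality comes from recolouring at most five chords
  in Kneser's colouring.
\end{abstract}
\maketitle

\section{Introduction}

Let $k\geq 1$ and $n\geq 2k$. Two $k$-subsets of $[n]=\{1,\dots,n\}$
are adjacent in the \emph{Kneser graph} $KG(n,k)$ when they are
disjoint. Kneser~\cite{K55} coloured this graph with $n-2k+2$ colours,
and Lov\'asz~\cite{L78} showed that fewer will not do. The $k$-subsets
that are independent in the cycle $C_n$, with vertices $1,\dots,n$ in
this order, induce the \emph{Schrijver graph} $SG(n,k)$. By a theorem
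of Schrijver~\cite{S78}, this graph needs just as many colours, but
one colour is saved as soon as any vertex is deleted.

Deleting an edge of $SG(n,k)$ need not save a colour. Call a graph $G$
\emph{edge-critical} if every edge $e$ satisfies $\chi(G-e)<\chi(G)$.
Kaiser and Stehl\'ik~\cite{KS20} found the following edge-critical
spanning subgraph $G_n$ of $SG(n,2)$, where $n\geq 4$. Its vertices
are the \emph{chords} of $C_n$, that is, the pairs of distinct
non-adjacent vertices of the cycle. We write $uv$ or $vu$ for the
chord with \emph{ends} $u$ and $v$. Chords $ab$ and $cd$, labelled so
that $a<b$, $c<d$ and $a\leq c$, are joined in $G_n$ precisely when
they are
\begin{itemize}
\item \emph{crossing}, meaning that $a<c<b<d$, or
\item \emph{transverse}, meaning that $1<a<c<d<b$.
\end{itemize}

The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Kaiser and Stehl\'ik~\cite{KS20}]\label{thm:main}
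  If $n\geq 4$, then $\chi(G_n)=n-2$ and $G_n$ is edge-critical.
\end{theorem}

In~\cite{KS20}, the bound $\chi(G_n)\geq n-2$ is proved by induction:
the Mycielski graph~\cite{M55} of $G_{n-1}$ is mapped to $G_n$, and a
case analysis shows that the map is a homomorphism. Criticality is
proved by three separate colourings, one for each of three types of
edges. The sequel~\cite{KS22} extends the theorem to all $k$ by the
same plan, using generalised Mycielski graphs. Bar\'at, Gy\'arf\'as
and T\'oth~\cite{BGT} quote the lower bound to obtain a Ramsey-type
statement on ordered matchings.

Our argument for the lower bound is of a different kind. Given a
proper colouring, we make one extremal choice, and it produces a chord
whose neighbours carry at least $n-3$ colours. In particular, $G_n$
has local chromatic number $n-2$. Simonyi and Tardos~\cite{ST06}
proved this for $SG(n,2)$; for $G_n$, it could also be derived from
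their results on Mycielski graphs and the homomorphism
of~\cite{KS20}. Our argument for criticality is closer to the
original. Like~\cite{KS20}, it colours most chords by one of their
ends, and it borrows from there the use of an auxiliary element $x$
for transverse pairs. The difference is that all edges are handled by
modifying one standard colouring. None of the results quoted above is
used in the proof.

\section{Proof of Theorem~\ref{thm:main}}

The two kinds of edges of $G_n$ have a common description. Say that a
chord $uv$ with $u<v$ \emph{covers} an element $p$ if $1<u<p<v$. Then
\begin{equation}\label{eq:adj}
  \parbox{0.8\textwidth}{\emph{two chords are adjacent in $G_n$ if and
      only if they are disjoint and one of them covers an end of the
      other.}}
\end{equation}
Indeed, $cd$ covers $b$ if $a<c<b<d$, and $ab$ covers $c$ if
$1<a<c<d<b$. The remaining disjoint pairs have $a<b<c<d$ or
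$1=a<c<d<b$, and there neither chord covers an end of the other. As a
special case of~\eqref{eq:adj}, the neighbours of a chord $1p$ are
exactly the chords covering $p$.

We prove two lemmas, valid for all $n\geq 4$. The first shows that
$\chi(G_n)\geq n-2$, and the second that $\chi(G_n-e)\leq n-3$ for
each edge $e$. Since restoring one edge costs at most one colour, the
two together give Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:lower}
  In any proper colouring of $G_n$, there is a chord $1t$ whose
  neighbours receive at least $n-3$ different colours. Hence
  $\chi(G_n)\geq n-2$.
\end{lemma}

\begin{proof}
  For $1<u<t<n$, define the \emph{fan}
  \[
    F(u,t)=\{uv:\ t<v\leq n\}.
  \]
  It consists of $n-t$ neighbours of the chord $1t$. A fan is
  \emph{rainbow} if its chords have distinct colours; for example,
  $F(2,n-1)$ is rainbow, as it has only one chord. Choose a rainbow
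  fan $F(u,t)$ with $t$ as small as possible and, subject to this,
  with $u$ as large as possible.

  Let $w$ be one of the $t-3$ elements of
  $\{2,\dots,t-1\}\setminus\{u\}$. If $w<t-1$, then $F(w,t-1)$ is not
  rainbow, by the choice of $t$. If $w=t-1$, then $F(w,t)$ is not
  rainbow, by the choice of $u$. Either way, there are chords $wv$ and
  $wv'$ of the same colour, where $t\leq v<v'$.

  This colour appears in $F(w,t)$, namely on $wv'$, and it appears in
  no fan $F(z,t)$ with $z\neq w$. For a chord of $F(z,t)$ is disjoint
  from $wv$ or from $wv'$, and is then adjacent to that chord
  by~\eqref{eq:adj}: since $1<w,z<t$, one of the two covers
  $\max\{w,z\}$, which is an end of the other.

  We have thus found $t-3$ distinct colours on neighbours of $1t$,
  none of them among the $n-t$ colours of $F(u,t)$. This makes $n-3$
  in all.
\end{proof}

\begin{lemma}\label{lem:critical}
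  Deleting any edge $e$ from $G_n$ leaves a graph that can be properly
  coloured with $n-3$ colours.
\end{lemma}

\begin{proof}
  By~\eqref{eq:adj}, we may write the endvertices of $e$ as $ab$ and
  $cd$, where $1<a<c<b$; the element $d$ may be smaller or larger than
  $c$. If $ab$ covers $d$ as well, we take $c<d$ and set $x=c+1$. As
  $cd$ is a chord, we then have $a<c<x<d<b$.

  List the elements of $[n]$, starting with
  \[
    1,\ a,\ b,\ c,\ d,\ x
  \]
  (omit $d$ if $d=1$, and omit $x$ if it is not defined). Colour each
  chord by the end that comes later in the list. This is essentially
  Kneser's colouring, and it is proper because chords of the same
  colour meet. Colour $1$ is unused, and colours $a$ and $b$ occur
  only on $1a$, $1b$ and $ab$. It is therefore enough to get rid of
  the colours $a$ and $b$. In what follows, any pair that is not a
  chord is to be ignored.

  \begin{xstep}{1}{give $1a$ and $1b$ the colour $c$}
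    The other chords of this colour are $1c$, $ac$ and $bc$. None of
    them covers $a$ or $b$, so the colouring stays proper.
  \end{xstep}

  \begin{xstep}{2}{give $ab$ the colour of $cd$}
    The other chords of this colour are $1a,1b,1c,ac,bc$ if $d=1$, and
    $1d,ad,bd,cd$ if $d\neq 1$. Apart from $cd$, the only one disjoint
    from $ab$ is $1d$. So we have a proper colouring of $G_n-e$ unless
    $ab$ covers $d$. In that case $x$ is defined, and the only
    conflict is between $ab$ and $1d$.
  \end{xstep}

  \begin{xstep}{3}{if $ab$ covers $d$, give $1d$ the colour $x$ and
      give $bx$ the colour $c$}
    The other chords of colour $x$ are now $1x,ax,cx,dx$, and none of
    them covers $d$. The other chords of colour $c$ are
    $1a,1b,1c,ac,bc$, and each of them either contains $b$ or has both
    ends smaller than $x$. Thus neither $1d$ nor $bx$ has a neighbour
    of its own colour (see Figure~\ref{fig:classes}).
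  \end{xstep}

  The result is a proper colouring of $G_n-e$ by the $n-3$ elements of
  $[n]\setminus\{1,a,b\}$.
\end{proof}

\begin{figure}[ht]
  \centering
  \colourclass{1/a,1/b,1/c,a/c,b/c,b/x}{c}\hfil
  \colourclass{a/b,a/d,b/d,c/d}{d}\hfil
  \colourclass{1/x,a/x,c/x,d/x,1/d}{x}
  \caption{The colour classes $c$, $d$ and $x$ after Step~3 (pairs
    that are not chords are to be ignored). The only edge of $G_n$
    inside a class joins $ab$ to $cd$.}
  \label{fig:classes}
\end{figure}

\end{document}
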